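\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\flow}{flow}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Rb}{\overline{\R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\Pu}{\Pi^{\uparrow}}
\newcommand{\Pb}{\Pi^{\updownarrow}}
\newcommand{\tod}{\stackrel{\rm d}{\to}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
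\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\Ju}{{\rm (J$^{\uparrow}$)}}
\newcommand{\Jb}{{\rm (J$^{\updownarrow}$)}}

\title{Convergence of weaves without tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freeman and Swart proved that flows of non-crossing {\cadlag} paths converge in law if and only if they are tight and their $m$-particle motions converge. We determine exactly when tightness can be omitted. Convergence of the $m$-particle motions is enough, for every approximating sequence, if and only if the limit is continuous. If the particles converge jointly in the J1 topology, then it is enough if and only if the limit has neither of two explicit features, which we call \emph{gaps} and \emph{splits}. For an arbitrary limit, and with no further hypothesis, convergence of randomly sampled particles is equivalent to convergence of the flows in a topology of convergence in measure.

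We also show that every order-preserving, stochastically continuous stochastic flow on the line with independent increments has a unique pathwise representation as a flow. For stationary increments, convergence of finite-dimensional distributions implies convergence of these representations, even in the J1 sense.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article concerns the passage from finitely many particles to the whole of a non-crossing particle system on the line. The systems in question are the \emph{weaves} of \citet{FS24}: random compact sets of {\cadlag} paths that do not cross and that, between them, visit every point of space-time. The best known example is the Brownian web. Each weave determines a \emph{flow}, made up of all the bi-infinite paths that are compatible with it, and limit theorems are most simply stated for flows.

The convergence theorem of \citet{FS24} says that flows converge in law precisely when two conditions hold. The motions of finitely many particles must converge, and the sequence must be tight. The first condition is about $\Rb^m$ valued processes, and is typically what one knows about a model. The second is about uncountably many paths at once, and one would like to delete it. For Brownian limits this is known to be possible, because each particle is a barrier to all other paths. It is not possible in general, as \citet{FS24} show by an example. Our aim is to find exactly where the boundary lies, and what survives beyond it.

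\subsection{Outline of results}

The first two results make no assumption on the laws of the approximating weaves.
\begin{enumerate}
\item If paths are compared by convergence in measure, rather than in the M1 topology, then flows converge if and only if randomly sampled particles converge. This holds for every limit (Theorem~\ref{t:measure}).

\item In the M1 topology, whether tightness is redundant depends on the limit and on the sense in which particles converge. For three natural senses we characterize the limits for which it is redundant (Theorem~\ref{t:main}):
\begin{center}
\begin{tabular}{l|l}
convergence of particles & tightness is redundant if and only if\\ \hline
forwards, M1 in each coordinate & the limit is continuous\\
forwards, jointly in J1 & the limit has no gaps and no splits\\
forwards and backwards, jointly in J1 & the limit has no gaps
\end{tabular}
\end{center}
Loosely, a gap is an interval of space that no path occupies at some instant, and a split is a jump that separates two paths with identical histories. The last two characterizations are unchanged if J1 convergence is strengthened to convergence in total variation.

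\item Every order-preserving, stochastically continuous stochastic flow with independent increments is represented by a unique flow, and this flow has no gaps (Theorem~\ref{t:exist}). No moment, Feller or path continuity condition is needed.

\item For stochastic flows with stationary increments, tightness is redundant whatever jumps the limit has. Convergence of finite-dimensional distributions suffices, and the limit need not be known in advance to define a weave (Theorem~\ref{t:levy}).
\end{enumerate}

The positive results on tightness use particles as barriers. The negative results all come from one operation, which cuts a flow open along one of its paths and inserts an oscillating path that the particles do not detect.

Section~\ref{s:results} contains the precise statements and a comparison with earlier work. Section~\ref{s:prelim} records the known results that we use and introduces a modulus for sets of paths. Deterministic constructions are in Section~\ref{s:det}, and the theorems are proved in Section~\ref{s:random}.

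\section{Results}\label{s:results}

\subsection{Paths and weaves}

We work in the setting of \citet{FS24}, whose results we cite with the numbering of the first arXiv version. Let $\Phi$ be the standard normal distribution function, and give $\Rb=[-\infty,\infty]$ the metric $d(x,y)=|\Phi(x)-\Phi(y)|$. Space-time $\R^2_{\rm c}$ is $\Rb\times\R$, compactified by one point at each of the times $\pm\infty$. Probability spaces are taken to be complete.

A path $f\in\Pu$ has an initial time $\sigma_f\in[-\infty,\infty]$. It consists of an $\Rb$ valued {\cadlag} function $t\mapsto f(t+)$ on $[\sigma_f,\infty)\cap\R$, with left limits $f(t-)$, together with an arbitrary value $f(\sigma_f-)$ if $\sigma_f$ is finite. We write $t\star$ for either of $t\pm$, and we abbreviate $f(t)=f(t+)$. The paths with $\sigma_f=-\infty$ form the set $\Pb$.

The interpolated graph $H(f)\subseteq\R^2_{\rm c}$ is the graph of $f$ with its jumps filled in. It is ordered by the direction of travel, and $H^{(2)}(f)$ is the set of pairs of its points that are in non-decreasing order. The M1 topology on $\Pu$ is that of Hausdorff convergence of $H^{(2)}(f)$. If $z\in H(f)$ then $f$ \emph{passes through} $z$, and $f|_z$ is the part of $f$ that begins at $z$. For a set $A$ of paths, $A|_z$ is the set of all such $f|_z$ with $f\in A$, and $A_\uparrow=\bigcup_z A|_z$. Two paths are \emph{non-crossing} if they extend to bi-infinite paths, one of which is everywhere at most the other.

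Let $\cK(\Pu)$ be the space of non-empty compact subsets of $\Pu$, with the Hausdorff topology. A \emph{deterministic weave} is a non-crossing $A\in\cK(\Pu)$ such that every point of $\R^2_{\rm c}$ has a path of $A$ passing through it. If also $A\subseteq\Pb$ then it is a \emph{deterministic flow}. Weaves and flows are random variables with such values. We write $\flow(A)$ for the set of bi-infinite paths that do not cross $A$. Two weaves are \emph{equivalent} if their flows have the same law.

A point $z\in\R^2$ is \emph{non-ramified} in a flow if exactly one of its paths passes through $z$. We call this path $f_z$, and $\pi_z=f_z|_z$ is the \emph{particle motion} from $z$. A weave and its flow have the same non-ramified points and the same particle motions \citep[Lemma 5.4.3 and Theorem 4.3.9]{FS24}.

\subsection{Convergence of general weaves}

Let $\cF$ be a flow, let $\cA_n$ be weaves and put $\cF_n=\flow(\cA_n)$. Objects belonging to $\cF_n$ carry a superscript $n$. Theorems 2.4.5 and 2.4.6 of \citet{FS24} show that $\cF_n\tod\cF$ if and only if $(\cF_n)$ is tight and
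\begin{equation}\label{e:M}
(\pi^n_{z_1},\ldots,\pi^n_{z_m})\tod(\pi_{z_1},\ldots,\pi_{z_m})\quad\text{in }(\Pu)^m
\end{equation}
for all points $z_1,\ldots,z_m$ that are almost surely non-ramified in all the flows concerned. They also show that, once $\cF_n\tod\cF$, the sequence $(\cA_n)$ is tight and each of its limit points is a weave equivalent to $\cF$. We therefore state our conclusions for flows.

Our first theorem identifies what particle motions control when nothing else is assumed. For $f,g\in\Pb$ let
\[
\rho(f,g)=\int_\R d(f(t),g(t))\,\Phi(dt).
\]
This metric describes convergence in measure, and is continuous for the M1 topology. Let $\rho_{\rm H}$ be the associated Hausdorff metric on deterministic flows. Let $\mu$ be the standard Gaussian measure on $\R^2$, and let $Z_i=(Y_i,S_i)$ be independent points with law $\mu$, independent of all the flows. The \emph{sampled $m$-particle motion} $M_m(\cF)$ consists of $(Z_1,\ldots,Z_m)$ and the $m\times m$ array whose $(i,j)$ entry is $\pi_{Z_i}(S_j)$ if $S_i<S_j$, and is zero otherwise.

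\begin{theorem}\label{t:measure}
The following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\cF_n$ converges in law to $\cF$ with respect to $\rho_{\rm H}$;
\item $M_m(\cF_n)\tod M_m(\cF)$ for every $m$.
\end{enumerate}
Both hold if, for every $m$, \eqref{e:M} holds for Lebesgue almost all $(z_1,\ldots,z_m)$.
\end{theorem}

Tightness is thus needed only to strengthen the topology. We now ask when the strengthening is automatic. In each of the following three conditions we require that there is a countable dense $D\subseteq\R^2$, almost surely non-ramified in $\cF$ and in every $\cF_n$, such that the stated convergence holds for all $m$ and all $z_1,\ldots,z_m\in D$.
\begin{itemize}[leftmargin=3.5em]
\item[(M)] The convergence \eqref{e:M} holds.
\item[\Ju] $(\pi^n_{z_i})_{i\le m}\tod(\pi_{z_i})_{i\le m}$ as $\Rb^m$ valued processes on $\R$, in the J1 topology. Here each particle is held at its initial position before its initial time.
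\item[\Jb] $(f^n_{z_i})_{i\le m}\tod(f_{z_i})_{i\le m}$ as $\Rb^m$ valued processes on $\R$, in the J1 topology.
\end{itemize}
We call a condition \emph{sufficient for $\cF$} if $\cF_n\tod\cF$ for every sequence of weaves that satisfies it.

\begin{defn}
A deterministic flow $F$ has a \emph{gap} if, for some $t\in\R$ and $\star\in\{-,+\}$, the set $\{f(t\star):f\in F\}$ is not dense in $\Rb$. It has a \emph{split} if there are $t\in\R$ and $f,g\in F$ such that $f(s)=g(s)$ for all $s<t$ but $f(t+)\ne g(t+)$.
\end{defn}

A flow of continuous paths has neither. Nor does the flow that is at rest except for a translation of space at time $0$. If instead the interval $[-1,1]$ collapses onto its midpoint at time $0$, then there are splits, at $\pm1$, but no gaps. The flow that consists of the paths $t\mapsto\one\{t\ge u\}$, $u\in\R$, and the constant paths outside $(0,1)$ has gaps.

\begin{theorem}\label{t:main}
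Let $\cF$ be a flow.
\begin{enumerate}
\item {\rm (M)} is sufficient for $\cF$ if and only if, almost surely, all paths of $\cF$ are continuous.
\item \Ju{} is sufficient for $\cF$ if and only if, almost surely, $\cF$ has no gaps and no splits.
\item \Jb{} is sufficient for $\cF$ if and only if, almost surely, $\cF$ has no gaps.
\end{enumerate}
Whenever one of the conditions is not sufficient, there is a sequence of flows with no tight subsequence for which the corresponding convergence holds at all almost surely non-ramified $z_1,\ldots,z_m$. In parts 2 and 3 that convergence can be taken to be in total variation.
\end{theorem}

For a continuous limit, then, convergence of flows is equivalent to convergence of particle motions. For a limit with gaps or splits, no customary mode of convergence of the forwards particle motions can replace tightness.

\subsection{Stochastic flows}

We turn to flows that are given in the traditional pointwise form.

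\begin{defn}
A \emph{monotone stochastic flow with step $h\ge0$} is a family of $\Rb$ valued random variables $X_{s,t}(x)$, indexed by real $s\le t$ and $x\in\R$, with $X_{s,s}(x)=x$ and the following properties.
\begin{itemize}[leftmargin=3.5em]
\item[(F1)] For all $r\le s\le t$ and $x,y\in\R$, almost surely, $X_{r,s}(x)<y$ implies $X_{r,t}(x)\le X_{s,t}(y)$, and $X_{r,s}(x)>y$ implies $X_{r,t}(x)\ge X_{s,t}(y)$.
\item[(F2)] For each $r$, the variables $X_{s,t}(x)$ with $t\le r$ are jointly independent of those with $s\ge r$.
\item[(F3)] If $h=0$ then, for all $r$ and $x$, $X_{s,t}(x)\to x$ in probability as $s,t\to r$. If $h>0$ then $X_{s,t}=X_{h\lfloor s/h\rfloor,h\lfloor t/h\rfloor}$.
\end{itemize}
It is \emph{stationary} if its law is invariant under all time shifts when $h=0$, or under time shifts in $h\Z$ when $h>0$.
\end{defn}

Condition (F1) holds when the $X_{s,t}$ are non-decreasing maps that satisfy the composition rule. The definition covers compositions of independent non-decreasing random maps, and the real valued order-preserving flows that \citet{LJR} construct from consistent Feller semigroups.

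In the next two theorems, `in the J1 sense' refers to the Hausdorff topology on subsets of $\Pb$ that are compact for the J1 topology. Convergence in this sense implies convergence in $\cK(\Pu)$.

\begin{theorem}\label{t:exist}
Let $X$ be a monotone stochastic flow. There is an almost surely unique flow $\cF$, on the same probability space, with the following property: for each $z=(x,s)\in\R^2$, the process $t\mapsto X_{s,t}(x)$ has a modification $\pi_z\in\cF|_z$. Almost surely, $\cF$ is J1 compact and has no gaps.
\end{theorem}

We say that $\cF$ \emph{represents} $X$. By Theorem~\ref{t:main}, condition \Jb{} is sufficient for every such $\cF$, with no Markov assumption on the approximating weaves. If these come from stochastic flows too, much less is needed.

\begin{theorem}\label{t:levy}
Let $X^n$ be stationary monotone stochastic flows with steps $h_n\to0$, represented by $\cF_n$.
\begin{enumerate}
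\item The sequence $(\cF_n)$ is tight in the J1 sense provided that, for all $x\in\R$ and $\eta>0$,
\begin{equation}\label{e:marg}
\lim_{t\downarrow0}\limsup_{n\to\infty}\P\big[|X^n_{0,t}(x)-x|\ge\eta\big]=0.
\end{equation}
\item Suppose that the finite-dimensional distributions of $(X^n_{s,t}(x))$ converge to those of some family $(X_{s,t}(x))$, and that $X_{0,t}(x)\to x$ in probability as $t\downarrow0$, for each $x$. Then $X$ is a monotone stochastic flow with step $0$, and $\cF_n$ converges in law, in the J1 sense, to the flow that represents $X$.
\item Let $\cF$ represent a real valued stationary monotone stochastic flow $X$ with step $0$, such that $x\mapsto X_{0,t}(x)$ is continuous in probability for each $t$. Then $\cF_n\tod\cF$ if and only if
\begin{equation}\label{e:kernel}
\big(X^n_{0,t}(x_i)\big)_{i\le m}\tod\big(X_{0,t}(x_i)\big)_{i\le m}\quad\text{for all $t>0$, $m$ and $x_1,\ldots,x_m\in\R$.}
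\end{equation}
In that case the convergence holds in the J1 sense.
\end{enumerate}
\end{theorem}

\subsection{Discussion}

The use of particles as barriers is old. For non-crossing systems that converge to coalescing Brownian motions, \citet[Appendix B]{FINR} used it to deduce tightness from convergence of particles. \citet{FN06} and \citet{NT15} obtained convergence of flows to the Brownian limit. In the other direction, the example in Figure 1.1.1 of \citet{FS24} is a sequence of flows that is not tight although its particle motions converge. Our construction at a split is a general form of that example. We know of no earlier characterization of the limits for which tightness is redundant.

The closest work on tightness is \citet{FS25}. Theorems 1.3 and 1.4 there give necessary and sufficient conditions in terms of all paths of the weaves. Theorems 2.2 and 2.3 there give M1 tightness when the particles are strongly Markov in the filtration of the whole weave, and their running suprema over short times are uniformly small. Theorems~\ref{t:measure} and \ref{t:main} have no Markov hypothesis. Part 1 of Theorem~\ref{t:levy} does overlap with those results, and the idea of restarting a barrier at successive stopping times is theirs. What we add is that single-time marginals suffice, that the conclusion holds in the J1 sense, and that the weaves themselves exist. On the other hand, their theorems do not require (F2).

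The counting argument in Lemma~\ref{l:aldous} is that of \citet{Aldous}, and Theorem~\ref{t:levy} is modelled on the theorem of \citet{Sko57} for processes with independent increments. Condition (F1) is a version of the weak flow property of \citet{NT15}. For flows with continuous trajectories, regular versions have been constructed under further hypotheses by \citet{Riabov} and \citet{RR}. Testing convergence at random sample points, as in Theorem~\ref{t:measure}, is familiar from \citet{CK} and \citet{GPW}.

Our results locate the limit points of $(\cA_n)$ within an equivalence class, but do not select a member of that class. To obtain convergence to the Brownian web itself, for instance, one must still exclude extra paths; see \citet{CLPZ} for a recent example.

\section{Preliminaries}\label{s:prelim}

\subsection{On known results}

For $A\subseteq\Pu$, let $w_{T,\delta}(A)$ be the supremum of the distance from $f(t_2\star_2)$ to the interval with end points $f(t_1\star_1)$ and $f(t_3\star_3)$. The supremum is over $f\in A$, all signs $\star_i$, and times $-T\le t_1<t_2<t_3\le T$ with $t_1\ge\sigma_f$ and $t_3-t_1<\delta$.

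\begin{prop}[\citealp{FS24}]\label{p:known}
The following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item The deterministic weaves form a Borel set, on which $\flow$ is continuous, and the deterministic flows form a closed set. If $A$ is a deterministic weave then $\flow(A)$ is a deterministic flow and $A\subseteq\flow(A)_\uparrow$. It is the only deterministic flow that does not cross $A$.
\item A deterministic flow is totally ordered by the pointwise order, and has an order-preserving homeomorphism onto $[0,1]$. Its end points are the constant paths $\pm\infty$.
\item Each $H(f)$ is Lebesgue null. For any flow, Lebesgue almost every point is almost surely non-ramified.
\item A set $A\subseteq\Pu$ is relatively compact if and only if $\lim_{\delta\to0}w_{T,\delta}(A)=0$ for all $T$. Random compact sets $\cA_n$ are tight if and only if $\lim_{\delta\to0}\limsup_n\P[w_{T,\delta}(\cA_n)\ge\eps]=0$ for all $T,\eps>0$.
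\item If $f_n\to f$ and $H(f_n)\ni z_n\to z$, then $z\in H(f)$ and $f_n|_{z_n}\to f|_z$. In particular $f_n(t_n\pm)\to f(t)$ whenever $\sigma_{f_n}\le t_n\to t$ and $f$ is continuous at $t$.
\item Suppose that $\sigma_f\le\sigma_g=\sigma$ and $f(t)\le g(t)$ for all real $t\ge\sigma$. If $f$ and $g$ cross, then $\sigma\in\R$ and $g(\sigma-)<f(\sigma-)\wedge g(\sigma+)$.
\end{enumerate}
\end{prop}

In \citet{FS24}, for (a) see Theorem 4.3.9 and Lemmas 3.3.6, 4.2.6, 4.4.2--4.4.4 and 5.1.1. For (b) see Lemma 4.2.4 and Remark 4.2.7, and for (c) see Lemmas 4.2.1 and 5.4.1. Part (d) is Proposition A.2.1, part (e) is Lemmas A.2.2 and A.2.3, and part (f) is a case of Lemmas 3.1.2 and 3.1.3.

For subsets of $\Pb$, part (d) also holds for the J1 topology if the interval in the definition of $w_{T,\delta}$ is replaced by the set of its two end points \citep[Theorem 1.3, for the tightness statement]{FS25}; the compactness statement is the classical one. We also use two standard facts \citep[Theorems 15.1 and 18.1]{Kechris}. A continuous injection from a Polish space into a separable metric space maps Borel sets to Borel sets, so the topologies that we place on flows give rise to the same measurable sets. An analytic subset of a product of Polish spaces admits a universally measurable choice of one point from each non-empty section.

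\subsection{On oscillation and blocking}

For a set $A$ of paths, define
\begin{align*}
\osc_A(s,t)&=\sup\big\{d(f(u),f(v)):f\in A,\ s\vee\sigma_f\le u\le v\le t\big\},\\
\omega_{T,\delta}(A)&=\sup\big\{\osc_A(r,s)\wedge\osc_A(s,t):-T<r<s<t<T,\ t-r<\delta\big\},
\end{align*}
with $\sup\emptyset=0$. The two oscillations in $\omega_{T,\delta}$ may be made by different paths. Let $Q\subseteq\R$ be countable and dense. By right continuity, $\omega_{T,\delta}(A)$ is unchanged if all times are restricted to $Q$, and so is $\osc_A(s,t)$ for $s,t\in Q$. With this restriction we use the same notation for functions defined only at times in $Q$.

If no path of $A$ jumps at its initial time, then $w_{T,\delta}(A)\le\omega_{T+1,2\delta}(A)$, and the same bound holds for the J1 modulus. Hence a sequence of flows is tight if
\begin{equation}\label{e:omega}
\lim_{\delta\to0}\limsup_{n\to\infty}\P[\omega_{T,\delta}(\cF_n)>\eps]=0\quad\text{for all }T,\eps>0.
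\end{equation}
It is then also tight in the J1 sense if each $\cF_n$ is J1 compact.

Given $\eps>0$, fix $\eta>0$ and rationals $x_1,\ldots,x_K$ such that any two points of $\Rb$ at distance greater than $\eps$ lie strictly on opposite sides of one of the intervals $J_i=[x_i-2\eta,x_i+2\eta]$. A collection of functions \emph{blocks} the time interval $[s,t]$ if, for each $i$, one of them is defined throughout $[s,t]$ and stays in $J_i$ there. Two functions are \emph{ordered} if one is at most the other throughout their common domain. Non-crossing paths are ordered.

\begin{lemma}\label{l:block}
If $[s,t]$ is blocked by functions that are ordered with every member of $A$, then $\osc_A(s,t)\le\eps$.
\end{lemma}
\begin{proof}
During $[s,t]$, each $f\in A$ is either always at most $\max J_i$ or always at least $\min J_i$. So it cannot visit both sides of any $J_i$.
\end{proof}

\begin{lemma}\label{l:aldous}
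Let $A$ be a random family of functions and $(\sG_t)$ a filtration. Fix $T,\eps>0$. Suppose that $\osc_A(s,t)$ is $\sG_t$ measurable for $s<t$ in $Q$, and that for every $\delta>0$
\[
\P[\osc_A(s,t)>\eps\mid\sG_s]\le\theta(\delta)\quad\text{whenever }|s|\le T\text{ and }t-s\le\delta,
\]
where $\theta$ is deterministic. Then, for all $\delta,\delta_0>0$,
\[
\P[\omega_{T,\delta}(A)>\eps]\le2\theta(\delta_0)+\lceil4T/\delta_0\rceil\,\theta(\delta).
\]
\end{lemma}
\begin{proof}
Let $Q_0\subseteq Q\cap(-T,T)$ be finite. Put $\tau_0=\min Q_0$, and let $\tau_{k+1}$ be the first $t\in Q_0$ after $\tau_k$ with $\osc_A(\tau_k,t)>\eps$, or $\infty$ if there is none. These are stopping times. Conditioning on the value of $\tau_k$ gives
\[
\P[\tau_k<\infty,\ \tau_{k+1}-\tau_k\le\delta]\le\theta(\delta).
\]
Let $N=\lceil4T/\delta_0\rceil$. If $\tau_N<\infty$ then at least $N/2$ of the first $N$ increments are at most $\delta_0$. By Markov's inequality, $\P[\tau_N<\infty]\le2\theta(\delta_0)$.

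If $r<s$ are in $Q_0$ and $\osc_A(r,s)>\eps$, then $(r,s]$ contains some $\tau_k$, as one sees by considering the last $\tau_j\le r$. So a triple in $Q_0$ that witnesses $\omega_{T,\delta}(A)>\eps$ forces two consecutive $\tau_k$ to lie within $\delta$ of each other. The probability that this happens and $\tau_N=\infty$ is at most $N\theta(\delta)$. Now let $Q_0$ increase to $Q\cap(-T,T)$.
\end{proof}

\section{Deterministic weaves}\label{s:det}

\subsection{Labelling the paths of a flow}

For $f\in\Pb$ let $\Lambda(f)=\{(x,t)\in\R^2:x<f(t)\}$, so that $\rho(f,g)=\mu(\Lambda(f)\triangle\Lambda(g))$. We call $\ell(f)=\mu(\Lambda(f))$ the \emph{label} of $f$. This parametrization is taken from the proof of Lemma 4.2.4 of \citet{FS24}.

\begin{lemma}\label{l:label}
Let $F$ be a deterministic flow and let $Z$ have law $\mu$. Then $\ell$ is an order-preserving isometry from $(F,\rho)$ onto $[0,1]$. For each $f\in F$, the events $\{Z\in\Lambda(f)\}$ and $\{f_Z<f\}$ agree almost surely. The label $\ell(f_Z)$ is uniform on $[0,1]$.
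\end{lemma}
\begin{proof}
If $f\le g$ then $\rho(f,g)=\ell(g)-\ell(f)$. The map $\ell$ is continuous, so it is onto by Proposition~\ref{p:known}(b). Almost surely $Z$ is non-ramified and not in $H(f)$. It then lies strictly to the left or strictly to the right of $H(f)$, and accordingly $f_Z<f$ or $f_Z>f$. Hence $\P[\ell(f_Z)<\ell(f)]=\mu(\Lambda(f))=\ell(f)$.
\end{proof}

\subsection{Building a flow from particles}

In this section $D\subseteq\R^2$ is countable and dense. It may contain ramified points.

\begin{lemma}\label{l:unique}
Let $F$ be a deterministic flow, and let $A=\{\pi_z:z\in D\}$ where $\pi_z\in F|_z$. Then $\overline A$ is a deterministic weave and $F=\flow(\overline A)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{p:known}(e), $F_\uparrow$ is compact, so $\overline A\subseteq F_\uparrow$ is compact and $\overline A\cup F$ is non-crossing. Given a point of $\R^2_{\rm c}$, take $z_k\in D$ converging to it. Any limit point of $(\pi_{z_k})$ passes through it. Thus $\overline A$ is a deterministic weave, and Proposition~\ref{p:known}(a) applies.
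\end{proof}

The set $\overline A$ is a Hausdorff limit of finite sets, so $F$ is a Borel function of $(\pi_z)_{z\in D}$.

\begin{lemma}\label{l:build}
For each $z=(x,s)\in D$, let $\pi_z\in\Pu$ have initial time $s$ and satisfy $\pi_z(s-)=\pi_z(s+)=x$. Suppose that the paths of $A=\{\pi_z:z\in D\}$ are pairwise ordered and that $\lim_{\delta\to0}\omega_{T,\delta}(A)=0$ for all $T$. Then $\overline A$ is a deterministic weave. The flow $F=\flow(\overline A)$ satisfies $\osc_F=\osc_A$, is J1 compact, and has no gaps.
\end{lemma}
\begin{proof}
The set $\overline A$ is compact by Proposition~\ref{p:known}(d), and it covers space-time as in Lemma~\ref{l:unique}. Suppose that $f,g\in\overline A$ cross, and take $f_k,g_k\in A$ converging to them. After passing to a subsequence, exchanging names and reflecting space if necessary, we may assume that $f_k\le g_k$ on their common domain and that $\sigma_{f_k}\le\sigma_{g_k}=s_k$. Then $\sigma_f\le\sigma_g=\sigma$. We have $f\le g$ at common continuity points, and hence at all times from $\sigma$ onwards. Proposition~\ref{p:known}(f) gives $\sigma\in\R$ and
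\begin{equation}\label{e:cross}
g(\sigma-)<f(\sigma-)\wedge g(\sigma+).
\end{equation}
Initial points converge under M1 convergence, so $f_k(s_k)\le g_k(s_k)\to g(\sigma-)$.

There are times $r_k\le s_k$ with $r_k\to\sigma$ and $f_k(r_k)\to f(\sigma-)$. If $\sigma_f=\sigma$ take $r_k=\sigma_{f_k}$, and otherwise take continuity points of $f$ that increase to $\sigma$ slowly enough. Similarly, there are $t_k>s_k$ with $t_k\to\sigma$ and $g_k(t_k)\to g(\sigma+)$. By \eqref{e:cross}, both $\osc_A(r_k,s_k)$ and $\osc_A(s_k,t_k)$ are eventually bounded away from zero. This contradicts the hypothesis, so $\overline A$ is a deterministic weave.

Since $A\subseteq F_\uparrow$ we have $\osc_A\le\osc_F$. Conversely, let $f\in F$ satisfy $f(u)<a<b<f(v)$ with $u<v$. By right continuity there is $z=(x,u')\in D$ with $u<u'<v$ and $f(u')<x<a$. Then $\pi_z\ge f$, so $\pi_z$ moves from below $a$ to above $b$ during $[u,v]$. Leftwards movements are treated in the same way, so $\osc_F=\osc_A$. Hence $F$ is relatively J1 compact. It is M1 closed and therefore J1 closed.

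Finally, fix $t$ and $\eps>0$. If $\osc_F(t,t+\delta)>\eps$ for every $\delta$, then right continuity gives $s\in(t,t+\delta)$ with $\osc_F(s,t+\delta)>\eps$, while also $\osc_F(t,s)>\eps$. This is impossible for small $\delta$. So for some $\delta$ we have $\osc_F(t,t+\delta)\le\eps$, and a path through $(y,t+\delta/2)$ satisfies $d(f(t+),y)\le\eps$. Likewise, for some $\delta$ we have $\osc_F(t-\delta,s)\le\eps$ for all $s<t$, since otherwise there would be two adjacent intervals, arbitrarily close to $t$, on each of which the oscillation exceeds $\eps$. A path through $(y,t-\delta/2)$ then satisfies $d(f(t-),y)\le\eps$. As $y$ and $\eps$ are arbitrary, $F$ has no gaps.
\end{proof}

\subsection{Inserting a path into a flow}

The following operation pushes part of a flow to the left and fills the space that opens up. It produces all the counterexamples in Theorem~\ref{t:main}.

\begin{lemma}\label{l:surgery}
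Let $F$ be a deterministic flow, let $g\in F$, and let $h\le k$ be continuous functions from $\R$ to $\Rb$. There is a deterministic flow $S(F,g,h,k)$, depending measurably on its arguments, which contains the path $g\wedge k$, the path $f\wedge h$ for each $f\in F$ with $f\le g$, and each $f\in F$ with $f\ge g$.
\end{lemma}
\begin{proof}
The map $\Psi(x,t)=(x\wedge h(t),t)$ is continuous on $\R^2_{\rm c}$ and non-decreasing in $x$. Therefore $\Psi\times\Psi$ takes $H^{(2)}(f)$ onto $H^{(2)}(f\wedge h)$. It follows that $f\wedge h$ is jointly continuous in $f\in\Pb$ and $h$, where $h$ carries the locally uniform topology. Let $S$ be the union of the four sets
\begin{gather*}
\{f\wedge h:f\in F,\ f\le g\},\qquad \{g\wedge(h\vee(k\wedge c)):c\in\Rb\},\\
\{g\wedge(k\vee c):c\in\Rb\},\qquad \{f\in F:f\ge g\}.
\end{gather*}
Each is a continuous non-decreasing image of a compact interval. They join end to end at $g\wedge h$, $g\wedge k$ and $g$. Hence $S$ is compact, connected and totally ordered, and it contains the constant paths $\pm\infty$.

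For $(x,t)\in\Rb\times\R$, consider the sets of $f\in S$ with $f(t-)\wedge f(t+)\le x$ and with $f(t-)\vee f(t+)\ge x$. They are closed by Proposition~\ref{p:known}(e), they are non-empty, and they cover $S$. So they intersect, and a path in both passes through $(x,t)$. Thus $S$ is a deterministic flow. For measurability, note that $S$ is the closure of the countable family obtained from rational $c$ and from paths $f$ with rational label.
\end{proof}

\section{Random weaves}\label{s:random}

\subsection{On identifying the limit}

The next lemma is a variant of part 2 of Theorem 2.4.5 of \citet{FS24}. It uses only finite-dimensional distributions and allows ramified starting points.

\begin{lemma}\label{l:ident}
Let $D\subseteq\R^2$ be countable and dense, and let $\pi^n_z\in\cF_n|_z$ and $\pi_z\in\cF|_z$ be random paths, for $z\in D$. Suppose that $(\cF_n)$ is tight. Suppose also that $(\pi^n_{z_i}(t_i))_{i\le m}\tod(\pi_{z_i}(t_i))_{i\le m}$ whenever $z_i\in D$, each $t_i$ is later than $z_i$, and the $t_i$ avoid a fixed countable set. Then $\cF_n\tod\cF$.
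\end{lemma}
\begin{proof}
By Proposition~\ref{p:known}(e), the sequence $(\cF_n,(\pi^n_z)_{z\in D})$ is tight, and any limit point $(\cF',(\pi'_z))$ satisfies $\pi'_z\in\cF'|_z$. Moreover $\cF'$ is a flow. Outside a countable set of times, all the $\pi'_z$ are almost surely continuous. So $(\pi'_z)$ and $(\pi_z)$ have the same finite-dimensional distributions on a dense set of times, and the same initial points. They therefore have the same law. By Lemma~\ref{l:unique}, so do $\cF'$ and $\cF$.
\end{proof}

\subsection{Proof of Theorem \ref{t:measure}}

Write $f^n_i=f^n_{Z_i}$ and $f_i=f_{Z_i}$. By Lemma~\ref{l:label}, conditionally on the flow, the labels of these paths are independent and uniform.

\textbf{(b) implies (a).} For $i\ne j$ let $I^n_{ij}=\one\{Z_j\in\Lambda(f^n_i)\}$, and define $I_{ij}$ likewise. By Lemma~\ref{l:label}, almost surely $I^n_{ij}=\one\{f^n_j<f^n_i\}=1-I^n_{ji}$. If $S_i<S_j$ then $I^n_{ij}=\one\{Y_j<\pi^n_{Z_i}(S_j)\}$. The events $S_i=S_j$ and $Y_j=\pi_{Z_i}(S_j)$ are null. So $(Z_i,I^n_{ij})_{i,j\le m}$ is a function of $M_m(\cF_n)$ that is almost surely continuous at $M_m(\cF)$, and it converges in law for every $m$.

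For bounded continuous $\varphi_1,\ldots,\varphi_k$ on $\R^2$ and indices $i_1,\ldots,i_k\le m$, it follows that
\[
\E\prod_{l=1}^k\int_{\Lambda(f^n_{i_l})}\varphi_l\,d\mu=\E\prod_{l=1}^k\varphi_l(Z_{m+l})I^n_{i_l,m+l}
\]
converges to the corresponding expression for $\cF$. The unit ball of $L^2(\mu)$ is compact and metrizable in the weak topology. By the Stone--Weierstrass theorem, the indicators of $\Lambda(f^n_1),\ldots,\Lambda(f^n_m)$ converge jointly in law in that topology. On the set of indicator functions the weak and norm topologies agree, because
\[
\mu(B\triangle B')=\int\one_B\,(1-2\cdot\one_{B'})\,d\mu+\mu(B').
\]
Hence $(f^n_i)_{i\le m}$ converges in law to $(f_i)_{i\le m}$ with respect to $\rho$. The corresponding finite sets converge in law with respect to $\rho_{\rm H}$.

By Lemma~\ref{l:label}, $\rho_{\rm H}(\cF_n,\{f^n_1,\ldots,f^n_m\})$ has the law of the Hausdorff distance between $[0,1]$ and $m$ independent uniform points. The same is true for $\cF$. This law does not depend on $n$, and it concentrates at zero as $m\to\infty$. Statement (a) follows from Theorem 3.2 of \citet{Bill}.

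\textbf{(a) implies (b).} By Skorohod's representation theorem, it is enough to treat deterministic flows with $r_n=\rho_{\rm H}(F_n,F)\to0$. Let $g^n_u\in F_n$ and $g_u\in F$ be the paths with label $u$. Some path of $F_n$ is within $r_n$ of $g_u$, and its label is within $r_n$ of $u$. So $\rho(g^n_u,g_u)\le2r_n$. By Lemma~\ref{l:label},
\[
\E|\ell(f^n_i)-\ell(f_i)|=\int_0^1\mu\big(\Lambda(g^n_u)\triangle\Lambda(g_u)\big)\,du\le2r_n,
\]
and therefore $\E\rho(f^n_i,f_i)\le4r_n$. For $j\ne i$ the left-hand side equals $\E\,d(f^n_i(S_j),f_i(S_j))$. Hence $M_m(F_n)\to M_m(F)$ in probability.

\textbf{The final claim.} Each $\pi_z$ is almost surely continuous at all but countably many fixed times. So, for almost all $(z_1,\ldots,z_m)$, the convergence \eqref{e:M} implies convergence of the law of $M_m(\cF_n)$ given $Z_1=z_1,\ldots,Z_m=z_m$. Integrating gives (b). \qed

\subsection{Proof of Theorem \ref{t:main}}

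\textbf{Sufficiency in parts 2 and 3.} Let $\xi_z=\pi_z$ in part 2 and $\xi_z=f_z$ in part 3. We first show that, almost surely,
\begin{equation}\label{e:dense}
\{\xi_z(t\star):z\in D,\ \sigma_{\xi_z}<t\}\text{ is dense in $\Rb$, for all $t\in\R$ and $\star\in\{-,+\}$.}
\end{equation}
Let $J$ be a non-empty open interval. As there are no gaps, some paths $f<g$ of $\cF$ take distinct values in $J$ at $t\star$. In part 2 these paths differ at some time before $t$. This is clear if $\star=-$, and it follows from the absence of splits if $\star=+$. By right continuity there is a point $z\in D$ strictly between $H(f)$ and $H(g)$, which in part 2 can be taken earlier than $t$. Then $f<f_z<g$, so $\xi_z(t\star)\in J$. This proves \eqref{e:dense}.

Fix $T,\eps>0$ and the associated intervals $J_i$. Enumerate $D$, and let $\Xi_m$ and $\Xi^n_m$ be the $\Rb^m$ valued processes formed from its first $m$ points. Let $U_{m,\delta}$ be the set of $\Rb^m$ valued {\cadlag} functions such that, whenever $-T<r<s<u<T$ and $u-r<\delta$, the coordinates block at least one of $[r,s]$ and $[s,u]$. In part 2 a coordinate may be used only from its initial time onwards. By Lemma~\ref{l:block},
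\begin{equation}\label{e:U}
\Xi^n_m\in U_{m,\delta}\quad\Longrightarrow\quad\omega_{T,\delta}(\cF_n)\le\eps.
\end{equation}

We claim that, almost surely, $\Xi_m$ lies in the J1 interior of $U_{m,\delta}$ for all large $m$ and small $\delta$. By \eqref{e:dense}, for each $t\in[-T,T]$ there are $\gamma_t>0$ and $2K$ of the paths $\xi_z$, all with initial times before $t-2\gamma_t$, with the following property. For each $i$, one of them stays in a compact subset of the interior of $J_i$ during $[t-2\gamma_t,t)$, and one does so during $[t,t+2\gamma_t]$. Cover $[-T,T]$ by finitely many intervals $(t-\gamma_t,t+\gamma_t)$. Take $m$ large enough to include all the paths used for these intervals, and take $\delta$ smaller than each of their $\gamma_t/2$.

Suppose that deterministic functions $\Theta_k$ converge to this realization of $\Xi_m$ in the J1 topology. There are increasing homeomorphisms $\lambda_k$ of $\R$, tending to the identity, such that $\Theta_k\circ\lambda_k\to\Xi_m$, both locally uniformly. For large $k$ and each of our finitely many $t$, the function $\Theta_k$ then blocks every compact subinterval of
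\[
[\lambda_k(t-2\gamma_t),\lambda_k(t))\qquad\text{and of}\qquad[\lambda_k(t),\lambda_k(t+2\gamma_t)].
\]
For large $k$, any triple $r<s<u$ as above lies in the union of these two intervals for some $t$. If $s<\lambda_k(t)$ then $[r,s]$ is blocked, and otherwise $[s,u]$ is blocked. So $\Theta_k\in U_{m,\delta}$ for large $k$, which proves the claim.

By \eqref{e:U} and the portmanteau theorem,
\[
\liminf_{n\to\infty}\P[\omega_{T,\delta}(\cF_n)\le\eps]\ge\P[\Xi_m\in\operatorname{int}U_{m,\delta}].
\]
The right-hand side tends to $1$ as $m\to\infty$ and $\delta\to0$. Hence \eqref{e:omega} holds and $(\cF_n)$ is tight. Convergence in the J1 topology implies convergence of finite-dimensional distributions outside a countable set of times, so Lemma~\ref{l:ident} gives $\cF_n\tod\cF$.

\textbf{Sufficiency in part 1.} By Proposition~\ref{p:known}(e), M1 convergence to a continuous path is locally uniform. So for a continuous limit (M) implies \Ju. A continuous flow has no gaps and no splits, and part 2 applies.

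\textbf{Measurability.} For an open interval $J$, the statement $f(t+)\in J$ means that $f$ stays in a closed rational subinterval of $J$ during $(t,r)$, for some rational $r>t$. This is a countable union of closed conditions on $(f,t)$, and likewise for $f(t-)$. As flows are compact, the statement that some $f\in F$ has $f(t\star)\in J$ is a countable union of closed conditions on $(F,t)$. Consequently the sets from which we select times and paths below are analytic, and the selections can be made measurably.

In each of the remaining cases we find constants $a<b$ and $T$, an event $E$ of positive probability, and flows $\cF_n$ that equal $\cF$ off $E$. On $E$ we will have, for each $\delta>0$,
\begin{equation}\label{e:bad}
w_{T+1,\delta}(\cF_n)\ge d(a,b)\quad\text{for all large }n.
\end{equation}
By Fatou's lemma and Proposition~\ref{p:known}(d), no subsequence of $(\cF_n)$ is then tight. Points $z$ are taken to be non-ramified in $\cF$ and in every $\cF_n$. A countable dense set of almost surely non-ramified points exists by Proposition~\ref{p:known}(c).

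\textbf{Necessity in part 1.} Suppose that $\cF$ contains a discontinuous path with positive probability. After reflecting space if necessary, there are $a<b$ and $T$ such that the event
\[
E=\{g(t-)<a<b<g(t+)\text{ for some }g\in\cF\text{ and }|t|\le T\}
\]
has positive probability. On $E$, select such a pair $(g,t)$. Let $h_n\le k_n$ be continuous $[a,\infty]$ valued functions, obtained by translating fixed functions by $t$, such that:
\begin{itemize}
\item $h_n=a$ on $[t-\frac1n,t+\frac2n]$, $h_n=\infty$ outside $(t-\frac2n,t+\frac3n)$, and $h_n$ is non-decreasing after time $t$;
\item $k_n(t)=k_n(t+\frac2n)=a$ and $k_n(t+\frac1n)=\infty$.
\end{itemize}
Put $\cF_n=S(\cF,g,h_n,k_n)$. For large $n$, the path $g\wedge k_n$ equals $a$ at times $t$ and $t+\frac2n$, and exceeds $b$ at time $t+\frac1n$. This gives \eqref{e:bad}.

For $f\in\cF$, let $f^{(n)}=f\wedge h_n$ if $f<g$ and $f^{(n)}=f$ otherwise, so that $f^{(n)}\in\cF_n$. We claim that $f^{(n)}\to f$. Let $f<g$. For large $n$ we have $f\le g<a$ on $[t-\frac2n,t)$, so $f^{(n)}=f$ outside $[t,t+\frac3n]$. On this interval $f^{(n)}$ is within $o(1)$ of $f(t+)\wedge h_n$. If $f(t+)\le a$, then $f^{(n)}\to f$ uniformly. Otherwise $f(t-)<a<f(t+)$. Up to a uniformly vanishing error, $f^{(n)}$ is then obtained by replacing the jump of $f$ at $t$ by a monotone ascent of duration at most $\frac3n$. So $f^{(n)}\to f$ in the M1 topology.

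Let $z=(x,s)$ be non-ramified and $f=f_z$. We check that $f^{(n)}$ passes through $z$ for large $n$. This is clear if $f\ge g$, or if $s\ne t$, or if $x\le a$. In the remaining case $f(t-)\le g(t-)<a<x$, so $x\le f(t+)\le g(t+)$. Then $g$ also passes through $z$, which is impossible. Hence $f^n_z=f^{(n)}$ for large $n$, and Proposition~\ref{p:known}(e) gives $\pi^n_z\to\pi_z$. Thus \eqref{e:M} holds with almost sure convergence.

\textbf{Necessity in parts 2 and 3.} Suppose first that $\cF$ has a gap with positive probability. There are then $a<b$, $T$, a sign $\star$ and an event $E$ of positive probability, on which we can select $t\in[-T,T]$ with
\begin{equation}\label{e:avoid}
f(t\star)\notin[a,b]
\end{equation}
for all $f\in\cF$. Let $t_n=t+\frac3n$ if $\star=+$ and $t_n=t-\frac3n$ if $\star=-$. Put $W_n=[t_n-\frac2n,t_n+\frac2n]$. Let $k_n$ be a continuous $[a,\infty]$ valued function, again a translate of a fixed one, that equals $a$ at $t_n\pm\frac1n$ and equals $\infty$ at $t_n$ and outside $W_n$. Select $g_n\in\cF$ passing through $(b,t_n)$, and put $\cF_n=S(\cF,g_n,k_n,k_n)$. The path $g_n\wedge k_n$ is at most $a$ at times $t_n\pm\frac1n$, and one of its one-sided values at $t_n$ is at least $b$. This gives \eqref{e:bad}.

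Let $f\in\cF$ satisfy \eqref{e:avoid}. For large $n$, it stays strictly on one side of $[a,b]$ throughout a neighbourhood of $W_n$. If this is the left side then $f<g_n$ and $f\wedge k_n=f$. If it is the right side then $f>g_n$. In both cases $f\in\cF_n$. Hence $f^n_z=f_z$ for all large $n$, for each non-ramified $z$. Both the bi-infinite and the forwards motions therefore converge in total variation.

Suppose next that $\cF$ has a split with positive probability. There are $a<b$, $T$ and an event $E$ of positive probability, on which we can select $t\in[-T,T]$ and $f',f''\in\cF$ that agree before $t$ and satisfy $f'(t+)<a<b<f''(t+)$. Define $\cF_n$ as above, with $\star=+$.

Let $z$ be non-ramified, with time coordinate at most $t$. A path strictly between $f'$ and $f''$ has its interpolated graph, up to and including time $t$, inside $H(f')\cup H(f'')$. So $f_z$ is not such a path, and it satisfies \eqref{e:avoid}. As before, $f^n_z=f_z$ for large $n$. If instead $z$ is later than $t$, then it is later than $W_n$ for large $n$. One of $f_z$ and $f_z\wedge k_n$ belongs to $\cF_n$, and the two agree after $W_n$. In both cases $\pi^n_z=\pi_z$ for all large $n$, so the forwards motions converge in total variation. \qed

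\subsection{Proof of Theorem \ref{t:exist}}

Let $Q\supseteq\Q$ be a countable subset of $\R$, and let $D=Q^2$. For $z=(x,s)\in D$, define $\xi_z(t)=X_{s,t}(x)$ for $t\in Q\cap[s,\infty)$, and let $A$ be the family of these functions. If $\xi_z(u)<\xi_{z'}(u)$, choose a rational $y$ between the two values. By (F1), $\xi_z(v)\le X_{u,v}(y)\le\xi_{z'}(v)$ for all $v\ge u$ in $Q$. So, almost surely, the members of $A$ are pairwise ordered.

Let $\sG_t$ be generated by the variables $X_{u,v}(x)$ with $v\le t$. Fix $T,\eps>0$, with $\eta$ and $x_i$ as in Lemma~\ref{l:block}. By that lemma and (F2), for $s<t$ in $Q$,
\begin{equation}\label{e:cond}
\P[\osc_A(s,t)>\eps\mid\sG_s]\le\sum_{i=1}^K\P\Big[\sup_{u\in Q\cap[s,t]}|X_{s,u}(x_i)-x_i|>2\eta\Big].
\end{equation}

Suppose that $h=0$. We bound the right-hand side by a monotone version of Ottaviani's inequality. Let $\beta(\delta)$ be the supremum of $\P[|X_{u,v}(y)-y|\ge\eta]$ over $y\in\{x_i,x_i\pm2\eta:i\le K\}$ and $u\le v$ in $[-T-1,T+1]$ with $v-u\le\delta$. By (F3) and compactness, $\beta(\delta)\to0$ as $\delta\to0$.

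Let $|s|\le T$ and $t-s\le\delta\le1$, and let $x=x_i$. Let $\tau$ be the first time $r$, in a given finite subset of $[s,t]$, at which $X_{s,r}(x)>x+2\eta$. On $\{\tau=r\}$, (F1) gives $X_{s,t}(x)\ge X_{r,t}(x+2\eta)$, and the latter variable is independent of this event. Therefore
\begin{equation}\label{e:ott}
\P[X_{s,t}(x)>x+\eta]\ge\sum_r\P[\tau=r]\,\P[X_{r,t}(x+2\eta)>x+\eta].
\end{equation}
It follows that $\P[\tau\le t]\le\beta(\delta)/(1-\beta(\delta))$. The same bound holds for leftwards movement. So, for small $\delta$, \eqref{e:cond} is at most $\theta(\delta)=2K\beta(\delta)/(1-\beta(\delta))$, which tends to zero with $\delta$.

By Lemma~\ref{l:aldous} and monotonicity in $\delta$, almost surely $\omega_{T,\delta}(A)\to0$ for every $T$. By \eqref{e:cond}, almost surely $\osc_A(s,t)\to0$ as $t\downarrow s$, for every $s\in Q$. If $h>0$ then both statements are immediate, because $\osc_A(s,t)=0$ unless $(s,t]$ meets $h\Z$.

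The first statement implies that each $\xi_z$ has one-sided limits along $Q$ at every real time. Indeed, a missing limit would give a convergent monotone sequence of times along which successive values differ by more than some $\eps$. The second implies that $\xi_z$ is right continuous on $Q$. So $\xi_z$ extends to a path $\pi_z\in\Pu$ that begins at $z$, with no jump at its initial time. Lemma~\ref{l:build} gives a flow $\cF$ with $\pi_z\in\cF|_z$ for all $z\in D$. It is J1 compact, has no gaps, and satisfies $\osc_\cF=\osc_A$.

Each $\pi_z$ is determined by its initial point and its values at rational times, so it does not depend on $Q$. By Lemma~\ref{l:unique} with $D=\Q^2$, neither does $\cF$, up to almost sure equality. Any given $x$, $s$ and $t$ may be included in $Q$, so $\cF$ has the stated property. Any other flow with that property contains extensions of the same paths $\pi_z$, $z\in\Q^2$. By Lemma~\ref{l:unique} it equals $\cF$ almost surely. \qed

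\subsection{Proof of Theorem \ref{t:levy}}

Let $\pi^n_z$ be the modifications given by Theorem~\ref{t:exist}. Their existence makes the integrands below measurable.

\textbf{Part 1.} Fix $x$ and $\eta$. Apply \eqref{e:ott} to $X^n$ with $s=0$, where $\tau$ is defined using a finite subset of $[0,\delta]$, contained in $h_n\Z$ if $h_n>0$. For an arbitrary $t\ge0$ the inequality holds with the sum restricted to $r\le t$. By stationarity, $X^n_{r,t}$ has the law of $X^n_{0,t-r}$. Integrating over $t\in[0,2\delta]$ and enlarging the finite set, we obtain
\[
\P\Big[\sup_{u\le\delta}\pi^n_{(x,0)}(u)>x+2\eta\Big]\int_0^\delta\P[X^n_{0,u}(x+2\eta)>x+\eta]\,du
\le\int_0^{2\delta}\P[X^n_{0,t}(x)>x+\eta]\,dt.
\]
By \eqref{e:marg} and Fatou's lemma, the limit superior in $n$ of the right-hand side is $o(\delta)$ as $\delta\to0$. The limit inferior of the integral on the left is $\delta-o(\delta)$. Together with the symmetric bound, this gives
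\begin{equation}\label{e:sup}
\lim_{\delta\to0}\limsup_{n\to\infty}\P\Big[\sup_{u\le\delta+h_n}|\pi^n_{(x,0)}(u)-x|>2\eta\Big]=0.
\end{equation}
By stationarity, the probability in \eqref{e:sup} bounds that of a displacement exceeding $2\eta$ during $[s,s+\delta]$, for the particle started from $(x,s)$ with any $s$. So \eqref{e:cond} shows that Lemma~\ref{l:aldous} applies to $X^n$, with functions $\theta_n$ such that $\lim_{\delta\to0}\limsup_n\theta_n(\delta)=0$. Letting $n\to\infty$, then $\delta\to0$, then $\delta_0\to0$ in that lemma gives \eqref{e:omega}. Each $\cF_n$ is J1 compact, so the sequence is tight in the J1 sense.

\textbf{Part 2.} The hypotheses imply \eqref{e:marg}, by the portmanteau theorem. Property (F1) passes to the limit because the events on which it fails are open. Independence passes to the limit, which gives (F2), and \eqref{e:sup} gives (F3). Let $\cF$ represent $X$. Part 1 and Lemma~\ref{l:ident}, with $D=\Q^2$, give $\cF_n\tod\cF$. Any limit point in the J1 sense is also a limit point in $\cK(\Pu)$, and so has the law of $\cF$.

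\textbf{Part 3.} Assume \eqref{e:kernel}. Then \eqref{e:marg} holds, and by part 2 it suffices to prove convergence of all finite-dimensional distributions. For $s<t$, the family $X^n_{s,t}$ has the law of $X^n_{0,u_n}$ for some $u_n$ within $h_n$ of $t-s$. By \eqref{e:cond} and \eqref{e:sup}, $d(X^n_{0,u_n}(y),X^n_{0,t-s}(y))\to0$ in probability. So $X^n_{s,t}$ converges to $X_{s,t}$ in finite-dimensional distributions.

Fix times $t_0<\cdots<t_k$ and a countable dense $Y\subseteq\R$. The array $(X^n_{t_i,t_j}(y))$, with $i\le j$ and $y\in Y$, takes values in a compact metrizable space. Let $X'$ be a limit point in law. It inherits (F1) and (F2). Its blocks $B_j=(X'_{t_{j-1},t_j}(y))_{y\in Y}$ are independent, with the same laws as the corresponding blocks of $X$.

Suppose inductively that $\zeta=X'_{t_i,t_{j-1}}(x)$ is almost surely real, and is a fixed measurable function of $B_1,\ldots,B_{j-1}$. By (F1),
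\[
\sup_{y\in Y,\,y<\zeta}X'_{t_{j-1},t_j}(y)\le X'_{t_i,t_j}(x)\le\inf_{y\in Y,\,y>\zeta}X'_{t_{j-1},t_j}(y).
\]
With a fixed real number in place of $\zeta$, the two bounds are almost surely equal and real, by the hypothesis on $X$. As $\zeta$ is independent of $B_j$, the same is true as written. By induction, $X'$ is a fixed measurable function of its blocks. The argument applies equally to $X$, with the same function, so the two arrays have the same law.

Conversely, assume that $\cF_n\tod\cF$, and fix $x$ and $t>0$. By \eqref{e:cond} and the bound that follows it, almost surely no path of $\cF$ jumps at time $0$ or at time $t$. So each $f\in\cF$ that passes through $(x,0)$ satisfies $X_{0,t}(x-\frac1j)\le f(t)\le X_{0,t}(x+\frac1j)$ for all $j$. By continuity in probability, all these paths have $f(t)=X_{0,t}(x)$.

For a deterministic flow $F$, let $L^-(F)$ and $L^+(F)$ be the values at time $t$ of its least and greatest paths through $(x,0)$. By Proposition~\ref{p:known}(e), both functions are almost surely continuous at $\cF$, where they equal $X_{0,t}(x)$. Also $L^-(\cF_n)\le X^n_{0,t}(x)\le L^+(\cF_n)$. The continuous mapping theorem, applied jointly for $x_1,\ldots,x_m$, gives \eqref{e:kernel}. \qed

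\end{document}
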